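\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{Claim}{Claim}

\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Sc}{\mathbb{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sfk}{\mathsf{k}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\supp}{\operatorname{Supp}}
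\newcommand{\Erq}{{\E_q}^r}
\newcommand{\Nrq}{\N^r_q}
\newcommand{\Srq}{\Sc^r_q}
\newcommand{\sm}{\smallsetminus}
\newcommand{\pt}[1]{\langle #1\rangle}

\title[Powers of extremal ideals]{Powers of extremal ideals are Scarf up to the
fourth power, and no further}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The extremal ideal $\E_q$ maximizes the Betti numbers of powers among ideals
generated by $q$ square-free monomials. Chau, Duval, Faridi, Holleben, Morey and
\c{S}ega conjectured that every power $\Erq$ is resolved by its Scarf complex, and
proved this for $r=3$. We show that the conjecture holds for all $q$ exactly when
$r\le 4$: it is true for $r=4$, and false whenever $r\ge5$ and $q\ge8$. It is also
true for $q=5$ and all $r$. For large $q$ and $r$, no simplicial complex supports a
minimal resolution of $\Erq$, and the Betti numbers depend on the characteristic.
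The numerical predictions that accompanied the conjecture are nevertheless correct
for every power. In particular, for fixed $r$ and large $q$, every ideal $I$
generated by $q$ square-free monomials satisfies the sharp bound
$\pd(I^r)\le\binom qr-1$.
\end{abstract}

\maketitle

\section{Introduction}

Minimal free resolutions of powers of an ideal are rarely known explicitly, even
when the ideal is generated by monomials. It is therefore natural to look for
bounds on their Betti numbers that depend only on the power and on the number of
generators.

Two simplicial complexes on the generators of a monomial ideal frame this problem.
The full simplex supports the Taylor resolution~\cite{T}, which gives an upper
bound. The {\it Scarf complex}~\cite{BPS} consists of the sets of generators whose
least common multiple is shared by no other set, and it gives a lower bound. If the
Scarf complex supports a resolution, then that resolution is minimal and the ideal
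is called {\it Scarf}. For powers of square-free monomial ideals, Cooper et
al.~\cite{L2,Lr} reduced the search for sharp upper bounds to one family, the
{\it extremal ideals} $\E_q$.

\begin{theorem}[{\bf \cite[Theorem 7.9]{Lr}}]\label{t:bound}
Every ideal $I$ generated by $q$ square-free monomials satisfies
$\beta_i(I^r)\le\beta_i(\Erq)$ for all $i\ge0$ and $r\ge1$.
\end{theorem}

El Khoury, Faridi, \c{S}ega and Spiroff~\cite{extremal} asked whether all powers of
$\E_q$ are Scarf. Chau et al.~\cite{third} conjectured that they are.

\begin{conjecture}[{\bf \cite[Conjecture 1.2]{third}}]\label{c:main}
The ideal $\Erq$ is Scarf for all $q,r\ge1$.
\end{conjecture}

The conjecture was proved for $r\le2$ and for $q\le4$ in~\cite{extremal}, building
on~\cite{L2,Lr}. The case $r=3$ is the main theorem of~\cite{third}. Later work has
treated symbolic powers and integral closures~\cite{symbolic} and squares of ideals
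with divisibility relations~\cite{div}, but to our knowledge no further case of the
conjecture has been decided. We disprove it, and find the exact power at which it
breaks down.

\begin{theorem}[{\bf Theorems \ref{t:counter}, \ref{t:r4} and \ref{t:q5}}]
\label{t:main}
Over every field, $\Erq$ is Scarf if $r\le4$ or $q\le5$, and it is not Scarf if
$r\ge5$ and $q\ge8$. In particular, $\Erq$ is Scarf for all $q$ if and only if
$r\le4$.
\end{theorem}

By Theorem~\ref{t:bound}, the face numbers of the Scarf complex $\Srq$ of $\Erq$
are thus the sharp bounds for fourth powers of square-free monomial ideals, and for
all powers of those with five generators. The status of the conjecture is as
follows, with the new entries in bold.
$$
\begin{array}{c|c|c|c|c}
 & q\le4 & q=5 & q=6,7 & q\ge8\\ \hline
r\le3 & \text{true} & \text{true} & \text{true} & \text{true}\\
r=4 & \text{true} & \textbf{true} & \textbf{true} & \textbf{true}\\
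r\ge5 & \text{true} & \textbf{true} & \text{open} & \textbf{false}
\end{array}
$$

One might hope to repair the conjecture by using a larger simplicial complex, a
possibility raised in the introduction of~\cite{extremal}. This cannot be done.

\begin{theorem}[{\bf Theorem \ref{t:universal} and Corollary \ref{c:nosimp}}]
The homology of every finite simplicial complex occurs in a single multidegree of
the minimal resolution of some $\Erq$. When $q$ and $r$ are both large, the Betti
numbers of $\Erq$ depend on the characteristic, and no simplicial complex supports
a minimal resolution of $\Erq$.
\end{theorem}

From their description of $\Sc^3_q$, Chau et al.\ deduced that
$\pd({\E_q}^3)=\binom q3-1$ for $q\ge5$, and that $\binom{\binom q3}{i+1}$ is the
dominant term of $\beta_i({\E_q}^3)$. They asked whether the same holds for every
power when $q$ is large~\cite[Question 1.7]{third}. We answer both parts of that
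question affirmatively.

\begin{theorem}[{\bf Theorem \ref{t:pd}}]
Fix $r\ge1$ and $\delta>0$. There is $\kappa>0$ such that, for all large $q$, every
ideal $I$ generated by $q$ square-free monomials satisfies
$$
\pd(I^r)\le\binom qr-1\qquad\text{and}\qquad
\beta_i(I^r)\le(1+e^{-\kappa q})\binom{\binom qr}{i+1}
\quad\text{for } i\ge\delta\binom qr.
$$
For $I=\E_q$ the first bound is attained, and the second is attained up to the
factor $1+e^{-\kappa q}$.
\end{theorem}

As in~\cite{extremal,third}, we view a multidegree of $\Erq$ as the set of lattice
points of a polytope whose facet normals are $0/1$-vectors. The proof for $r=3$
in~\cite{third} lists the minimal nonfaces of the Scarf complex and builds a Morse
matching from them. We work instead in one multidegree at a time, and ask whether
some lattice point is a cone point for the corresponding part of the Taylor
resolution. This needs no list of faces, and in return it gives no closed formula
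for the face numbers of $\Sc^4_q$.

The paper is organized as follows. Section~\ref{s:back} recalls the background, and
Section~\ref{s:caps} sets up the cone point criterion. The counterexamples are in
Section~\ref{s:counter}. Sections~\ref{s:r4} and~\ref{s:q5} treat the cases $r=4$
and $q=5$. Section~\ref{s:pd} proves the bounds for arbitrary powers.

\section{Extremal ideals and Scarf complexes}\label{s:back}

Fix a field $\sfk$. For a nonempty set $\sigma$ of minimal generators of a monomial
ideal $I$, the {\bf label} $\m_\sigma$ is their least common multiple. For a
monomial $\m$, let $T_\m$ be the complex of $\sfk$-vector spaces whose basis in
degree $i$ consists of the sets $\sigma$ with $|\sigma|=i+1$ and $\m_\sigma=\m$.
Its differential is the simplicial boundary, with the terms of smaller label
deleted. Tensoring the Taylor resolution with $\sfk$ gives
\begin{equation}\label{e:taylor}
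\beta_{i,\m}(I)=\dim_\sfk H_i(T_\m).
\end{equation}
A set $\sigma$ is a {\bf Scarf face} if no other set has the label $\m_\sigma$.

\begin{theorem}[{\bf \cite[Lemmas 2.2 and 3.1]{BPS}}]\label{t:BPS}
The following are equivalent for a monomial ideal $I$.
\begin{enumerate}
\item $I$ is Scarf.
\item If $\beta_{i,\m}(I)\ne0$ for some $i$, then $\m$ is the label of a Scarf face.
\item For every label $\m$, the complex of Scarf faces whose labels divide $\m$ is
acyclic over~$\sfk$.
\end{enumerate}
\end{theorem}

\begin{definition}[{\bf Extremal ideals} \cite{Lr}]
In the ring $\sfk[x_A:\emptyset\ne A\subseteq[q]]$, let
$\epsilon_i=\prod_{A\ni i}x_A$ and $\E_q=(\epsilon_1,\dots,\epsilon_q)$.
\end{definition}

\begin{notation}
For $w\in\ZZ^q$ and $A\subseteq[q]$, put $w(A)=\sum_{i\in A}w_i$, $|w|=w([q])$ and
$\overline A=[q]\sm A$. Let $e_1,\dots,e_q$ be the unit vectors,
$e_A=\sum_{i\in A}e_i$, and
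$$
\Nrq=\{w\in\mathbb N^q:|w|=r\},\qquad \U^r_q=\{e_A:|A|=r\}.
$$
The points of $\U^r_q$ are called {\bf square-free}. We write small sets as strings,
so that $w(13)=w_1+w_3$. We write points by listing indices with multiplicity, so
that $\pt{1123}=2e_1+e_2+e_3$.
\end{notation}

The minimal generators of $\Erq$ are the monomials
$\epsilon_1^{w_1}\cdots\epsilon_q^{w_q}=\prod_Ax_A^{w(A)}$ with $w\in\Nrq$, and we
identify them with the points $w$.

\section{Reading Betti numbers from polytopes}\label{s:caps}

For nonempty $\sigma\subseteq\Nrq$, let $h_\sigma(A)=\max_{w\in\sigma}w(A)$. Then
$\m_\sigma=\prod_Ax_A^{h_\sigma(A)}$, so the generators dividing $\m_\sigma$ form
the set
\begin{equation}\label{e:closure}
\overline\sigma=\{w\in\Nrq: w(A)\le h_\sigma(A)\text{ for all }A\subseteq[q]\}.
\end{equation}
These are the inequalities of \cite[Proposition 4.2]{extremal} and
\cite[Theorem 3.2]{third}. It is enough to test them for $A\subseteq\supp(w)$.

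A nonempty set $C$ is {\bf closed} if $\overline C=C$. The closed sets correspond
bijectively to the labels, so they describe the lcm lattice~\cite{GPW} of $\Erq$. A
closed set contains every lattice point of its convex hull. When $C$ is fixed we
write $h=h_C$.

\begin{definition}[{\bf Caps}]
The {\bf caps} of a closed set $C$ are the sets
$$F_A=\{w\in C:w(A)=h(A)\}\qquad\text{for }A\subseteq[q].$$
A cap is {\bf minimal} if it contains no smaller cap. A point $w\in C$ is
{\bf exposed} if $\{w\}$ is a cap, and {\bf idle} if it lies in no minimal cap.
\end{definition}

\begin{remark}[{\bf Symmetries}]\label{r:sym}
An integer vector $w$ with $|w|=r$ that satisfies the inequalities
in~\eqref{e:closure} is automatically nonnegative, as one sees by taking
$A=[q]\sm\{i\}$. So closed sets and caps make sense among the lattice points of any
hyperplane $|w|=r$. They are preserved by translations, by permuting coordinates,
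by appending zero coordinates, and by the map $w\mapsto-w$, which exchanges $A$ and
$\overline A$. Compare \cite[Theorem 4.2]{third}.
\end{remark}

The second part of the next lemma is a standard cone argument. It extends the
familiar vanishing at a multidegree that some generator divides strictly in every
variable~\cite{BPS,OW}.

\begin{lemma}[{\bf Caps determine Betti numbers}]\label{l:caps}
Let $C\subseteq\Nrq$ be closed.
\begin{enumerate}
\item A set $\sigma$ has label $\m_C$ if and only if $\sigma\subseteq C$ and
$\sigma$ meets every minimal cap.
\item If $C$ has an idle point, then $\beta_{i,\m_C}(\Erq)=0$ for all $i$.
\item $\m_C$ is the label of a Scarf face if and only if every point of $C$ is
exposed. That face is then $C$.
\item If $F$ is a cap and $F\ne C$, then $C\sm F$ is closed.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\sigma\subseteq C$, we have $h_\sigma(A)=h(A)$ exactly when $\sigma$ meets
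$F_A$. This gives (1). If $w$ is idle, then by (1) adding or removing $w$ does not
affect whether a set has label $\m_C$. Coning with $w$ is therefore a contracting
homotopy of $T_{\m_C}$, which gives (2). By (1), the set $C$ is the only one with
label $\m_C$ exactly when each $C\sm\{w\}$ misses a cap, which gives (3). Finally,
$C\sm F_A$ is cut out of $C$ by the inequality $w(A)\le h(A)-1$.
\end{proof}

We call a closed set $C$ {\bf bad} if it is not a Scarf face and
$\beta_{i,\m_C}(\Erq)\neq0$ for some $i$. By Theorem~\ref{t:BPS}, the ideal $\Erq$
is Scarf if and only if $\Nrq$ has no bad subset.

\begin{definition}[{\bf Bases}]
A nonempty set $A\subseteq[q]$ is a {\bf base} if $F_A$ is a minimal cap and
$A\subseteq\supp(w)$ for all $w\in F_A$. We then call $A$ a base of each point of
$F_A$. A set $B\subseteq[q]$ {\bf varies} on a cap $F$ if $w(B)$ is not the same
for all $w\in F$.
\end{definition}

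\begin{lemma}[{\bf Properties of minimal caps}]\label{l:base}
Let $C\subseteq\Nrq$ be closed, with $|C|\ge2$.
\begin{enumerate}
\item Every minimal cap is $F_A$ for some base $A$. If $A$ is a base and
$A'\subsetneq A$, then $h(A')<h(A)$.
\item If $A$ is a base and $B$ varies on $F=F_A$, then some $k\in C$ has
$k(A)<h(A)$ and $k(B)\ge h_F(B)$.
\item If moreover $A\cap B=\emptyset$, then some $k\in C$ has $k(A)<h(A)$ and
$k(A\cup B)\ge h(A)+h_F(B)$. In particular $h(B)>h_F(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write a minimal cap as $F_A$ with $A$ minimal. Then $A\ne\emptyset$, because
$C$ has proper caps. If $w\in F_A$ had $w_i=0$ for some $i\in A$, then
$h(A\sm\{i\})=h(A)$. This gives $F_{A\sm\{i\}}\subseteq F_A$, hence equality,
against the choice of $A$. For the second statement, if $h(A')\ge h(A)$ then the
points of $F_{A'}$ lie in $F_A$ and vanish on $A\sm A'$, so $A$ is not a base.

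(2) The cap $F_B$ is different from $F$, since $B$ varies on $F$. By minimality it
is not contained in $F$. Take $k\in F_B\sm F$.

(3) Apply (2) to $A\cup B$.
\end{proof}

\begin{lemma}[{\bf Exchange}]\label{l:exch}
Let $c,k$ lie in a closed set $C$. If $i$ is the only index with $k_i>c_i$, and if
$c_l>k_l$, then $c+e_i-e_l\in C$.
\end{lemma}

\begin{proof}
Put $w=c+e_i-e_l$. Then $w(B)\le c(B)$ unless $i\in B$ and $l\notin B$. In that
case $k(B)-c(B)=c(\overline B)-k(\overline B)\ge c_l-k_l\ge1$, so $w(B)\le k(B)$.
\end{proof}

\section{${\E_8}^5$ is not Scarf}\label{s:counter}

\begin{theorem}[{\bf A counterexample}]\label{t:counter}
If $q\ge8$ and $r\ge5$, then $\Erq$ has a nonzero fourth Betti number in a
multidegree that is not the label of a Scarf face. Hence $\Erq$ is not Scarf.
\end{theorem}

\begin{proof}
By Remark~\ref{r:sym} and Lemma~\ref{l:caps}(1), it suffices to treat $q=8$ and
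$r=5$. Let $C$ consist of the six points
$$
\begin{array}{ll}
a=(2,0,1,0,1,0,1,0),\qquad & a'=(0,2,0,1,0,1,0,1),\\
b=(1,0,0,1,1,2,0,0), & b'=(0,1,1,0,2,1,0,0),\\
c=(1,0,1,1,1,1,0,0), & c'=(0,1,1,1,1,1,0,0).
\end{array}
$$
The permutation $(12)(34)(56)(78)$ exchanges the two columns. We use the following
values of $h=h_C$.
$$
\begin{array}{c|c|c|c|c}
A & 3,\ 47,\ 78 & 1,\ 237,\ 367 & 345,\ 346,\ 357,\ 1234,\ 1245
  & 1246,\ 2456,\ 125678\\ \hline
h(A)&1&2&3&4
\end{array}
$$

We first show that $C$ is closed. Let $w\in\overline C$. The table gives
$w_3,w_4,w_7,w_8\le1$, and the set $125678$ gives $w_3+w_4\ge1$. Up to symmetry
there are three cases.
\begin{itemize}
\item Suppose $w_7=1$. The sets $47$ and $78$ give $w_4=w_8=0$, so $w_3=1$. Then
$237$, $367$ and $357$ give $w_2=w_6=0$ and $w_5\le1$. As $w_1\le2$ and $|w|=5$, we
get $w=a$.
\item Suppose $w_7=w_8=0$ and $w_3=w_4=1$. The sets $1234$, $345$ and $346$ give
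$w_1+w_2\le1$ and $w_5,w_6\le1$. So $w=c$ or $w=c'$.
\item Suppose $w_3=w_7=w_8=0$ and $w_4=1$. The sets $1245$, $2456$ and $1246$ give
$w_6\ge2$, $w_1\ge1$ and $w_5\ge1$. So $w=b$.
\end{itemize}

The sets $7$, $8$, $6$, $5$ and $34$ have the caps $\{a\}$, $\{a'\}$, $\{b\}$,
$\{b'\}$ and $\{c,c'\}$. The point $c$ is not exposed. Indeed, suppose
$c(A)>c'(A)$, so that $1\in A$. We have
$$b-c=e_6-e_3\qquad\text{and}\qquad a-c=e_1+e_7-e_4-e_6.$$
Hence $b(A)\ge c(A)$ if $6\in A$, and $a(A)\ge c(A)$ if $6\notin A$. By symmetry
$c'$ is not exposed either.

The five caps above are therefore the minimal caps. The sets with label $\m_C$ are
exactly $C$, $C\sm\{c\}$ and $C\sm\{c'\}$. So $T_{\m_C}$ is an injection
$\sfk\to\sfk^2$ from degree $5$ to degree $4$, and $\beta_{4,\m_C}=1$.
\end{proof}

With more room, the caps can be prescribed at will.

\begin{theorem}[{\bf Every homology occurs}]\label{t:universal}
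For every finite simplicial complex $\Gamma$ there is $t\ge0$ with the following
property. For all large $q$ and $r$ there is a closed set $C\subseteq\Nrq$ such
that, for all $i$ and every field $\sfk$,
$$\beta_{i,\m_C}(\Erq)=\dim_\sfk\widetilde H_{i-t-1}(\Gamma;\sfk).$$
\end{theorem}

\begin{proof}
Regard $\Gamma$ as a family of subsets of $[n]$, with $n\ge3$ and
$[n]\notin\Gamma$. Let $\mathcal P$ be the family of nonempty sets $P\subseteq[n]$
with $[n]\sm P\notin\Gamma$, and put $t=|\mathcal P|$. Each $P\in\mathcal P$ is a
proper subset of $[n]$. Choose $\xi_P\in\ZZ^n$ with $|\xi_P|=1$, with positive
entries on $P$ and negative entries off $P$. Put $N_P=\xi_P(P)-1\ge1$. For
$A\subseteq[n]$ we have
\begin{equation}\label{e:xi}
-N_P\le\xi_P(A)\le N_P+1,
\end{equation}
with equality on the left only for $A=[n]\sm P$, and on the right only for $A=P$.

For each $P$ introduce two new sets of coordinates $Y_P^+$ and $Y_P^-$, each of
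size $N_P$, and let $Y^-=\bigcup_PY_P^-$. Put
$$
\eta_P=e_{Y_P^+}-e_{Y_P^-},\qquad k_P=\xi_P+\eta_P,\qquad
K=\{k_P:P\in\mathcal P\},\qquad C=K\cup\{e_1,\dots,e_n\}.
$$
The set $C$ lies in the hyperplane $|w|=1$. By Remark~\ref{r:sym} we can move it
into $\Nrq$ for all large $q$ and $r$.

We show that $C$ is closed. Let $w\in\overline C$. For $i\in Y_P^+$ and
$j\in Y_P^-$, the conditions $0\le w_i\le1$ and $w_i+w_j=0$ hold on $C$, and hence
for $w$. So $w$ restricts to $0$ or to $\eta_P$ on $Y_P^+\cup Y_P^-$. The second
alternative occurs for at most one $P$, because $h(\{i,i'\})=1$ when $i\in Y_P^+$,
$i'\in Y_{P'}^+$ and $P\ne P'$. Let $\omega$ be the restriction of $w$ to $[n]$, so
that $|\omega|=1$.

If $w=\omega$, then $\omega(A)\le h(A\cup Y^-)\le1$ for all $A\subseteq[n]$,
by~\eqref{e:xi}. So $w$ is a unit vector. If $w=\omega+\eta_P$, take
$A\subseteq[n]$ with $A\ne[n]\sm P$, and put
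$B=A\cup Y_P^+\cup(Y^-\sm Y_P^-)$. By~\eqref{e:xi} we have
$k_P(B)=\xi_P(A)+N_P\ge1$, while all other points of $C$ have value at most $1$ on
$B$. Hence $\omega(A)\le\xi_P(A)$. So $u=\omega-\xi_P$ is positive on at most one
subset of $[n]$. If $u\neq0$, pick $u_i>0>u_j$. Then $u$ is positive on the two
distinct sets $\{i\}$ and $[n]\sm\{j\}$, a contradiction. Thus $w=k_P$, and $C$ is
closed.

Each $k_P$ is exposed by a coordinate in $Y_P^+$. Consider a cap $F_B$ that misses
$K$, and let $A=B\cap[n]$. If $A=\emptyset$, then $F_B=\{e_1,\dots,e_n\}$.
Otherwise $F_B=\{e_i:i\in A\}$, and $A\notin\mathcal P$, since $A\in\mathcal P$
would give $k_A(B)\ge1$. Conversely, every nonempty $A\notin\mathcal P$ arises in
this way from $B=A\cup Y^-$. So the caps missing $K$ are indexed by the complements
of the faces of $\Gamma$. By Lemma~\ref{l:caps}(1), the sets with label $\m_C$ are
\begin{equation}\label{e:labels}
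K\cup\{e_i:i\in\tau\}\qquad\text{with }\tau\subseteq[n],\ \tau\notin\Gamma.
\end{equation}
Therefore $T_{\m_C}$ is the chain complex of the simplex on $[n]$ relative to
$\Gamma$, shifted by $t$. The formula follows.
\end{proof}

Powers of other monomial ideals are known to have Betti numbers that depend on the
characteristic~\cite{BMSW}. Since Theorem~\ref{t:bound} is only an inequality, those
examples do not settle the matter for $\E_q$.

\begin{corollary}\label{c:nosimp}
Let $q$ and $r$ be sufficiently large.
\begin{enumerate}
\item The total Betti numbers of $\Erq$ depend on the characteristic of $\sfk$.
\item Over no field does a simplicial complex support a minimal resolution of
$\Erq$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The complexes $T_\m$ are defined over $\ZZ$, so each $\beta_{i,\m}$ is at least
as large in characteristic $2$ as in characteristic $0$. Taking $\Gamma$ to be a
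triangulated real projective plane gives a strict inequality.

(2) Take $\Gamma$ to be the $4$-cycle on $[4]$, so that $\beta_{t+2,\m_C}=1$. A
complex supporting a minimal resolution would have a face with $t+3$ vertices and
label $\m_C$, none of whose proper faces has that label. By~\eqref{e:labels},
$\Gamma$ would have a minimal nonface with three elements. It has none.
\end{proof}

\section{${\E_q}^4$ is Scarf}\label{s:r4}

The goal of this section is the following statement, which does not rely on the
known cases of Conjecture~\ref{c:main}.

\begin{theorem}[{\bf ${\E_q}^4$ is Scarf}]\label{t:r4}
Let $r\le4$. Every closed set $C\subseteq\Nrq$ is a Scarf face or has an idle
point. Hence $\Erq$ is Scarf.
\end{theorem}

After a translation we may take $r=4$. \emph{For the rest of this section,
$C\subseteq\N^4_q$ is a closed set with $|C|\ge2$ and with no idle point.} By
Lemma~\ref{l:base}(1), every point of $C$ has a base. Call a base $A$ {\bf fat} if
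$|F_A|\ge2$. By Lemma~\ref{l:caps}, we must show that there is no fat base. We
permute coordinates freely. Distinct numerals denote distinct indices.

Each step exhibits a point $w$ and shows that it lies in $C$ but can have no base.
Given $w\in\N^4_q$, call a nonempty set $B\subseteq\supp(w)$ {\bf blocked} if
$$
h(B)>w(B),\qquad\text{or}\qquad h(B')\ge w(B)\ \text{ for some }B'\subsetneq B.
$$
A blocked set satisfies $w(B)\le h(B)$, and it is not a base of $w$, by
Lemma~\ref{l:base}(1). So \emph{if $w(B)\le h(B)$ for every unblocked
$B\subseteq\supp(w)$, then $w\in C$ and some unblocked set is a base of $w$.} Two
sources of blocked sets follow directly from the definition.
\begin{enumerate}
\item[(B1)] If $i\ne j$, $w_j=1$ and $w+e_i-e_j\in C$, then every set containing
$i$ is blocked.
\item[(B2)] If $h(B)>w(B)$, then $B$ is blocked, and so is $B\cup\{j\}$ whenever
$w_j=1$.
\end{enumerate}

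\begin{lemma}\label{l:supp}
If $A$ is a base and $|A|=1$, then all points of $F_A$ have the same support.
\end{lemma}

\begin{proof}
Let $A=\{1\}$ and $F=F_A$. Suppose $c,d\in F$ and $c_j=0<d_j$, and put
$w=c-e_1+e_j$.

Consider $B\subseteq\supp(w)$ with $j\in B$ and $1\notin B$, and let
$B'=B\sm\{j\}$. If $B'$ varies on $F$, then Lemma~\ref{l:base}(3) gives
$h(B')\ge c(B')+1=w(B)$. Otherwise $d(B)=c(B)+d_j\ge w(B)$. Then $B$ varies on $F$,
and the same lemma gives $h(B)>w(B)$. In both cases $B$ is blocked.

Every other set $B$ has $w(B)\le c(B)$. So $w\in C$, and $w$ has a base $B$ with
$c\in F_B$. As $c_j=0$ we have $j\notin B$, and then $c(B)=w(B)$ forces
$1\notin B$. Since $h(B)=c(B)$, Lemma~\ref{l:base}(3) shows that $B$ does not vary
on $F$. Thus $F\subseteq F_B$. But $w\in F_B\sm F$, against the minimality of $F_B$.
\end{proof}

\begin{lemma}\label{l:24}
There is no fat base $A$ with $|A|=2$ and $h(A)=4$.
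\end{lemma}

\begin{proof}
Let $A=12$. Then $F_A\subseteq\{\pt{1112},\pt{1122},\pt{1222}\}$. By convexity we
may assume that it contains the first two of these points. Lemma~\ref{l:base}(2)
with $B=\{1\}$ gives a point $k=\pt{1113}$ of $C$. Let $w=\pt{1123}$. By (B1), the
points $k$ and $\pt{1122}$ block every set containing $1$ or $2$. So $w\in C$ with
base $\{3\}$. Now $k,w\in F_3$, contradicting Lemma~\ref{l:supp}.
\end{proof}

\begin{lemma}\label{l:one}
There is no fat base with one element.
\end{lemma}

\begin{proof}
Suppose $\{1\}$ is a fat base. Two distinct points of $F_1$ have the same support
and the same first coordinate, so we may take them to be $\pt{1223}$ and
$\pt{1233}$. By Lemma~\ref{l:base}(3) we have $h(2),h(3)\ge3$. So $C$ contains
points $k=\pt{222p}$ and $k'=\pt{333p'}$.

Suppose $p\notin\{2,3\}$, and let $w=\pt{223p}$. By (B1) with $k$ and (B2) with
$\{3\}$, only $\{p\}$ can be unblocked. So it is a base of $w$, and $k,w\in F_p$,
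contradicting Lemma~\ref{l:supp}. Hence $p\in\{2,3\}$, and likewise
$p'\in\{2,3\}$. Now $\pt{2233}$ lies between $k$ and $k'$, so it is in $C$. Its
base must be $23$, which contradicts Lemma~\ref{l:24}.
\end{proof}

\begin{lemma}\label{l:alpha}
If $12$ is a base, then $F_{12}$ does not contain both $\pt{1233}$ and $\pt{1234}$.
\end{lemma}

\begin{proof}
Suppose it does. Lemma~\ref{l:base}(3) with $B=\{4\}$ gives $h(4)\ge2$. With
$B=\{3\}$ it gives a point $k\in C$ which, up to exchanging $1$ and $2$, is
$\pt{1333}$ or $\pt{3333}$. Let $w=\pt{1334}$. In either case $k$ blocks every set
containing $3$, and (B2) blocks $4$ and $14$. So $\{1\}$ is a base of $w$. Its cap
also contains $\pt{1234}$, contradicting Lemma~\ref{l:one}.
\end{proof}

\begin{lemma}[{\bf Two squares}]\label{l:squares}
Suppose $C$ contains $k=2e_1+y$ and $k'=2e_2+y'$, where $y$ and $y'$ vanish at the
indices $1$ and $2$. Then $y$ and $y'$ are square-free with disjoint supports.
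\end{lemma}

\begin{proof}
Otherwise, up to symmetry, one of three cases occurs.

(a) $y=\pt{34}$ and $y'=\pt{3l}$, where $l$ may be $3$ or $4$. Let $w=\pt{1234}$.
By (B1) with $k$, and (B2) with the sets $2$ and $23$, all unblocked sets lie in
$34$. On these $k$ and $w$ agree. So $w\in C$ has a base $B\subseteq34$ with
$k\in F_B$. This contradicts Lemma~\ref{l:one} or Lemma~\ref{l:alpha}.

(b) $y=\pt{34}$ and $y'=\pt{55}$. Let $w=\pt{1235}$. By (B2) with the sets $1$,
$2$, $5$, $13$, $25$ and $125$, only $\{3\}$ can be unblocked. So it is a base of
$w$, and $k\in F_3$. This contradicts Lemma~\ref{l:one}.

(c) Neither $y$ nor $y'$ is square-free. Then $w=(k+k')/2\in C$, and every cap
containing $w$ contains $k$ and $k'$. So a base of $w$ is fat and lies in
$\supp(k)\cap\supp(k')$. That set has at most one element, contradicting
Lemma~\ref{l:one}.
\end{proof}

\begin{lemma}\label{l:22}
There is no fat base $A$ with $|A|=h(A)=2$.
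\end{lemma}

\begin{proof}
Let $A=12$ and $F=F_A$. Then $h(1)=h(2)=1$, and the points of $F$ have the form
$\pt{12jl}$ with $j,l\notin A$. Suppose $\pt{1233}\in F$. Using another point of
$F$, and Lemma~\ref{l:exch} if necessary, we find a point $\pt{123j}\in F$ with
$j\ne3$. This contradicts Lemma~\ref{l:alpha}. So all points of $F$ are
square-free, and the pairs $jl$ form a graph $G$ with at least two edges.

For $s\in A$, call a set $B\subseteq\overline A$ {\it $s$-heavy} if
$h(B\cup\{s\})\ge|B|+2$. Let $B$ be an edge of $G$, or a vertex of $G$ that some
edge avoids. Then $B$ varies on $F$, so Lemma~\ref{l:base}(3) gives $k\in C$ with
$k(A)\le1$ and $k(A\cup B)\ge|B|+2$. Hence
\begin{equation}\label{e:heavy}
h(B)>|B|,\qquad\text{and $B$ is $1$-heavy or $2$-heavy.}
\end{equation}

\begin{Claim}
Suppose the edge $34$ is $s$-heavy, and $5$ is another vertex of $G$. Then there is
$i\in\{3,4\}$ such that $h(i5)\le2$ and neither $i$ nor $5$ is $s$-heavy.
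\end{Claim}

Let $w=\pt{s345}$. By (B2) with the sets $5$, $34$ and $s34$, every set containing
$5$ is blocked, except possibly $s35$ and $s45$. If the Claim fails, (B2) blocks
these two as well. On the remaining sets $w$ agrees with $c=\pt{1234}$. So
$w\in C$ has a base $B\subseteq s34$ with $c\in F_B$. The other element $s'$ of $A$
then varies on $F_B$, and Lemma~\ref{l:base}(3) gives $h(s')\ge2$. This
contradiction proves the Claim.

Suppose $G$ has edges $34$ and $35$. We may assume $34$ is $2$-heavy. Since
$h(35)>2$, the Claim shows that $h(45)\le2$ and that neither $4$ nor $5$ is
$2$-heavy. By~\eqref{e:heavy} both are $1$-heavy. As $h(1)=1$ and $h(45)\le2$, the
set $C$ contains points $\pt{441p}$ and $\pt{551p'}$ with $p,p'\notin\{4,5\}$. This
contradicts Lemma~\ref{l:squares}.

So $G$ has disjoint edges $34$ and $56$, and we may assume $34$ is $1$-heavy. By
the Claim, neither $5$ nor $6$ is $1$-heavy, so both are $2$-heavy. The Claim
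applied to $56$ then shows that $56$ is not $2$-heavy. So $56$ is $1$-heavy.
Repeating the argument with the two edges exchanged, we find that neither $3$ nor
$4$ is $1$-heavy, and that $34$ is not $2$-heavy. Now take $k\in C$ with
$k(134)=4$. Since $34$ is not $2$-heavy, $k(34)\le3$. So $k_1=1$ and $k(34)=3$.
This makes $3$ or $4$ a $1$-heavy vertex, a contradiction.
\end{proof}

\begin{lemma}\label{l:three}
There is no fat base $A$ with $h(A)=3$ such that all points of $F_A$ have the same
restriction to $A$.
\end{lemma}

\begin{proof}
Otherwise $F_A$ contains $z+e_1$ and $z+e_2$, where $\supp(z)=A$ and
$1,2\notin A$. Lemma~\ref{l:base}(3) gives $k\in C$ supported on $A\cup\{1\}$ with
$k_1\ge2$. If $k_1\ge3$, then $1$ is the only index where $k$ exceeds $z+e_1$, and
Lemma~\ref{l:exch} applies. In either case $C$ contains a point $2e_1+y$ with
$\supp(y)\subseteq A$. Likewise it contains $2e_2+y'$ with $\supp(y')\subseteq A$.
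Lemma~\ref{l:squares} now gives $|A|\ge4$, whereas $|A|\le h(A)=3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:r4}]
Suppose $A$ is a fat base, and let $F=F_A$. By Lemma~\ref{l:one} we have
$|A|\ge2$. If all points of $F$ had the same restriction to $A$, then $h(A)$ would
be $2$ or $3$, against Lemmas~\ref{l:22} and~\ref{l:three}. So they do not. Since
they are positive on $A$, we get $h(A)>|A|$, and $F$ has no square-free point. This
holds for every fat base, so
\begin{equation}\label{e:exposed}
\text{every square-free point of $C$ is exposed.}
\end{equation}
By Lemma~\ref{l:24} we may assume that either $A=12$ and $h(A)=3$, or $A=123$ and
$h(A)=4$.

In the first case $F$ contains points $\pt{112j}$ and $\pt{122l}$ with
$j,l\notin A$. Suppose $j\ne l$, say $j=3$ and $l=4$. Lemma~\ref{l:base}(3) gives
$h(3),h(4)\ge2$. Then (B1) and (B2) block every set for $w=\pt{1234}$, which is
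impossible. So in both cases we may assume that $F$ contains $c=\pt{1123}$ and
$d=\pt{1223}$.

\begin{Claim}
Let $p\notin\{1,2,3\}$, and let $k\in C$ satisfy $k_p\ge1$ and $k\neq\pt{123p}$.
Then $k_3=0$ and $h(3)=1$.
\end{Claim}

Suppose not, and let $w=\pt{123p}$. By (B1), the points $c$ and $d$ block every set
containing $1$ or $2$. On each of the sets $3$, $p$ and $3p$, some point of
$C\sm\{w\}$ has value at least that of $w$. So $w$ is in $C$ and is not exposed.
This contradicts~\eqref{e:exposed} and proves the Claim.

The set $13$ varies on $F$. So Lemma~\ref{l:base}(2) gives $k\in C\sm F$ with
$k(13)\ge3$.

If $A=123$, then $k_p=1$ for some $p\notin A$, and the Claim gives $k=\pt{111p}$.
Let $w=\pt{112p}$. By (B1) with $k$ and (B2) with $\{2\}$, only $\{p\}$ can be
unblocked. So it is a base of $w$, and $k\in F_p$. This contradicts
Lemma~\ref{l:one}.

If $A=12$, then $k(12)\le2$, so $k_3\ge1$. By the Claim $k$ is supported on $123$,
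and hence $h(3)\ge2$. Lemma~\ref{l:base}(2) with $B=\{1\}$ and with $B=\{2\}$ gives
points $2e_1+y$ and $2e_2+y'$ of $C$, where $y$ and $y'$ vanish on $A$. By
Lemma~\ref{l:squares}, $y$ is square-free, so $y_p=1$ for some
$p\notin\{1,2,3\}$. The Claim applied to $2e_1+y$ gives $h(3)=1$, a contradiction.
\end{proof}

\section{${\E_5}^r$ is Scarf}\label{s:q5}

We reduce the case of five generators to Theorem~\ref{t:r4}, by showing that a
minimal bad set fits in a small box.

\begin{lemma}[{\bf Scarf edges are short}]\label{l:short}
If $a,b\in\N^r_5$ and $a_i-b_i\ge3$, then $\overline{\{a,b\}}$ contains a point $w$
with $b_i<w_i<a_i$.
\end{lemma}

\begin{proof}
Let $v=a-b$. We first find a nonzero $u\in\ZZ^5$ with $|u|=0$ and all entries in
$[-2,2]$, such that $v(A)\ge u(A)$ whenever $u(A)>0$. This condition is preserved
by negating both $u$ and $v$. So for this step we may assume
$v_1\ge\dots\ge v_5$ and $v_3\le0$.

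If $-v_5>\max(v_2,0)$, take $u=e_1-e_5$. When $1\in A$ and $5\notin A$, we have
$v(A)=-v(\overline A)\ge-v_5-\max(v_2,0)\ge1$.

Otherwise $v_2\ge-v_5\ge1$, and $|v|=0$ gives $v_4\le-1$. If $v_2+v_3\ge1$, take
$u=e_1+e_2-e_4-e_5$, and suppose $u(A)>0$. If $A$ contains just one of $1$ and $2$,
then it misses $4$ and $5$, and $v(A)\ge v_2+v_3\ge1=u(A)$. If $A$ contains both,
then $\overline A$ contains $u(A)$ of the indices $4$ and $5$, and
$v(A)=-v(\overline A)\ge u(A)$.

In the remaining case $v_2\le-v_3\le-v_5\le v_2$. So $v=v_2\,(2,1,-1,-1,-1)$, and
we take $u=v/v_2$.

The point $w=b+u$ lies in $\overline{\{a,b\}}$ and differs from $a$ and $b$. Each
of its coordinates lies weakly between those of $a$ and $b$. If $w_i$ equals $a_i$
or $b_i$, replace that point by $w$ and use induction on $\sum_j|v_j|$.
\end{proof}

\begin{theorem}[{\bf ${\E_5}^r$ is Scarf}]\label{t:q5}
If $q\le5$, then $\Erq$ is Scarf for every $r$.
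\end{theorem}

\begin{proof}
By Remark~\ref{r:sym} we may take $q=5$. Suppose $C\subseteq\N^r_5$ is a minimal
bad set. For a closed set $D\subseteq C$, let $\Sc_D$ be the complex of Scarf faces
contained in $D$. The ideal generated by $D$ has Scarf complex $\Sc_D$, and its
labels correspond to the closed subsets of $D$, with the same complexes $T_\m$ as
for $\Erq$. By Theorem~\ref{t:BPS}, the complex $\Sc_D$ is acyclic for $D\ne C$,
and $\Sc_C$ is not acyclic.

Let $W_i$ be the difference between the largest and smallest $i$-th coordinates on
$C$. Suppose $W_i\ge3$, and put
$$C'=C\sm F_{\{i\}},\qquad C''=C\sm F_{[5]\sm\{i\}}.$$
By Lemma~\ref{l:short}, the set $C'\cap C''$ is nonempty, and no Scarf edge joins
the two deleted caps. So $\Sc_C=\Sc_{C'}\cup\Sc_{C''}$, with intersection
$\Sc_{C'\cap C''}$. The sets $C'$, $C''$ and $C'\cap C''$ are proper closed subsets
of $C$. The Mayer--Vietoris sequence shows that $\Sc_C$ is acyclic, a
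contradiction. Hence $W_i\le2$ for all $i$.

Translate $C$ and $-C$ so that every coordinate has minimum $0$. They become closed
subsets of $\N_5^{r'}$ and $\N_5^{r''}$, where $r'+r''=\sum_iW_i\le10$. Neither is
a Scarf face, and neither has an idle point. By Theorem~\ref{t:r4} we get
$r'=r''=5$, and so $W_i=2$ for all $i$. After a further translation, $C$ lies in
$\{-1,0,1\}^5$ and in the hyperplane $|w|=0$, and every coordinate takes both
values $\pm1$.

Let $\emptyset\ne A\subsetneq[5]$. If $|A|\le2$, choose $i\in A$ and put
$F=F_{\{i\}}$. Otherwise $|\overline A|\le2$; choose $i\notin A$ and put
$F=F_{[5]\sm\{i\}}$. In both cases $0\notin F$, and $w(A)\ge0$ for all $w\in F$.
Thus $h(A)\ge0$ for all $A$, so $0\in C$. Moreover, if $0\in F_A$ then
$F\subsetneq F_A$. So $0$ is idle, which is impossible in a bad set.
\end{proof}

\section{Sharp bounds for projective dimension and Betti numbers of all powers}
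\label{s:pd}

Fix $r\ge2$, and write $\U=\U^r_q$ and $M=\binom qr$. Every nonempty subset of $\U$
is closed with all of its points exposed, so it is a Scarf face; see also
\cite[Theorem 5.9]{extremal}. We show that these faces account for almost all of
the resolution. The reason is that, in a closed set with no idle point, each point
outside $\U$ forces many points of $\U$ to be absent.

\begin{lemma}\label{l:ramsey}
There is an integer $N\ge r$, depending only on $r$, with the following property.
Let $C\subseteq\Nrq$ be closed with no idle point, and let $T$ be the support of a
point of $C\sm\U$. Then for every $N$-set $R\subseteq[q]\sm T$, the set
$$\mathcal B(T,R)=\{e_D:D\subseteq T\cup R,\ |D|=r\}$$
is not contained in $C$.
\end{lemma}

\begin{proof}
Suppose $\mathcal B(T,R)\subseteq C$. Color each set $B\subseteq R$ of size at most
$r$ by the function $S\mapsto h(S\cup B)$ on subsets $S\subseteq T$. Since $|T|<r$,
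the number of colors is bounded in terms of $r$. If $N$ is large, Ramsey's
theorem~\cite{Ramsey} gives an $r$-set $W\subseteq R$ such that
\begin{equation}\label{e:homog}
h(S\cup B)\text{ depends only on $S$ and $|B|$, for $S\subseteq T$ and
$B\subseteq W$.}
\end{equation}

Among the points of $C\sm\U$ supported in $T\cup W$, choose $v$ so that
$S=\supp(v)\cap T$ is minimal. Choose an $r$-set $D_0$ with
$\supp(v)\subseteq D_0\subseteq S\cup W$, and let $A\subseteq D_0$ be a base of
$e_{D_0}$. Then $h(A)=|A|$. Since $\supp(v)\subsetneq D_0$ and $h(\supp(v))=r$,
Lemma~\ref{l:base}(1) gives $A\ne D_0$. So $|A|<r$.

Choose an $r$-set $D$ with $A\subseteq D\subseteq(A\cap T)\cup W$. The cap $F_A$
contains every point of $\mathcal B(T,W)$ whose support contains $A$. These include
$e_D$ and at least one other point, so $D$ varies on $F_A$.
Lemma~\ref{l:base}(2) gives $k\in C$ supported on $D$ with $k(A)<|A|$. Then
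$k\ne e_D$, so $k\notin\U$. By the minimality of $S$ we have
$\supp(k)\cap T=A\cap T=S$. Since $k$ is positive on $S$ and $k(A)<|A|$, the number
$b=|A\cap W|$ is positive.

Let $B$ consist of $b$ indices in $W$ at which $k$ is largest. If
$\supp(k)\subseteq S\cup B$, then $k(S\cup B)=r>|A|$. Otherwise $k$ is positive on
$S\cup B$ and takes its largest entry there. That entry is at least $2$, so again
$k(S\cup B)>|A|$. But~\eqref{e:homog} gives $h(S\cup B)=h(A)=|A|$, a contradiction.
\end{proof}

Fix such an $N$. We call $\mathcal B(T,R)$, with $|R|=N$ and $R\cap T=\emptyset$, a
{\bf block} over $T$. It is a nonempty subset of $\U$ with at most
$L=\binom{N+r-1}{r}$ elements.

\begin{lemma}\label{l:pack}
There is $\gamma>0$, depending only on $r$, such that the following holds for large
$q$. For every set $\sigma_1$ of $n$ points of $\Nrq\sm\U$, there are at least
$\gamma qn$ pairwise disjoint blocks over supports of points of $\sigma_1$.
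\end{lemma}

\begin{proof}
All implied constants depend only on $r$. For each $v\in\sigma_1$, let
$\mathcal B_v$ be the block over $\supp(v)$ given by a uniformly random choice of
$R$. Fix an $r$-set $D$. If $|D\cap\supp(v)|=s$, then $e_D\in\mathcal B_v$ with
probability $O(q^{s-r})$. There are $O(q^{r-1-s})$ such points $v$, because
$|\supp(v)|\le r-1$. Hence
$$\sum_{v\in\sigma_1}\Pr(e_D\in\mathcal B_v)=O(1/q).$$
Take a maximal family of pairwise disjoint blocks over the given supports, say with
$m$ members. Its union has at most $Lm$ points and meets every $\mathcal B_v$.
Summing the estimate over this union gives $n=O(Lm/q)$.
\end{proof}

\begin{theorem}[{\bf Sharp bounds for every power}]\label{t:pd}
Fix $r\ge1$ and let $M=\binom qr$.
\begin{enumerate}
\item For all large $q$ we have $\pd(\Erq)=\dim\Srq=M-1$ and
$\beta_{M-1}(\Erq)=1$.
\item For each $\delta>0$ there is $\kappa>0$ such that, for all large $q$ and all
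$i\ge\delta M$,
$$\binom M{i+1}\le\beta_i(\Erq)\le(1+e^{-\kappa q})\binom M{i+1}.$$
\item For fixed $i$ and $\sfk$, the difference $\beta_i(\Erq)-\binom M{i+1}$ is a
polynomial in $q$ of degree less than $r(i+1)$.
\end{enumerate}
The upper bounds hold for $I^r$ whenever $I$ is generated by $q$ square-free
monomials.
\end{theorem}

\begin{proof}
The case $r=1$ is trivial, so let $r\ge2$. Call $\sigma\subseteq\Nrq$
{\it relevant} if $\sigma\not\subseteq\U$ and $\overline\sigma$ has no idle point.
Let $\rho_j$ be the number of relevant sets with $j$ elements.
By~\eqref{e:taylor} and Lemma~\ref{l:caps}(2),
\begin{equation}\label{e:rho}
0\le\beta_i(\Erq)-\binom M{i+1}\le\rho_{i+1}.
\end{equation}
For each nonempty $\sigma_1\subseteq\Nrq\sm\U$, fix a family of blocks as in
Lemma~\ref{l:pack}. If $\sigma$ is relevant and $\sigma\sm\U=\sigma_1$, then by
Lemma~\ref{l:ramsey} the set $\sigma\cap\U$ contains none of these blocks.

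(1) Let $\sigma$ be relevant and $n=|\sigma\sm\U|\ge1$. Then
$|\sigma|\le M-\gamma qn+n$, which is less than $M$ for large $q$. So $\rho_j=0$
for $j\ge M$. Every Scarf face not contained in $\U$ is relevant, and (1) follows.

(2) By (1) we may assume that $j=i+1<M$. Put $p=j/M$, so that $\delta\le p<1$. Fix
$\sigma_1$ with $n$ elements, and let $Z$ be the number of relevant $j$-sets
$\sigma$ with $\sigma\sm\U=\sigma_1$. Choose a random subset of $\U$ by including
each point independently with probability $p$. The blocks are disjoint, so the
subset contains none of them with probability at most $(1-p^L)^{\gamma qn}$. Hence
$$Z\,p^{j-n}(1-p)^{M-j+n}\le(1-p^L)^{\gamma qn}.$$
The most likely size of the random subset is $j$, so
$\binom Mjp^j(1-p)^{M-j}\ge1/(M+1)$. There are at most $q^{rn}$ choices of
$\sigma_1$. Summing over $\sigma_1$, and using $1-p^L\le L(1-p)$, we obtain
$$
\frac{\rho_j}{\binom Mj}\le(M+1)\sum_{n\ge1}\theta^n,\qquad\text{where}\qquad
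\theta=\frac{q^r(1-p^L)^{\gamma q}}{1-p}\le Lq^r(1-\delta^L)^{\gamma q-1}.
$$
This bound decays exponentially in $q$, and (2) follows from~\eqref{e:rho}.

(3) If $\beta_{i,\m_C}\ne0$, then $C$ is the closure of $i+1$ points, so it
involves at most $r(i+1)$ coordinates. Group the closed sets by the set of
coordinates they involve. By Remark~\ref{r:sym} this gives
$\beta_i(\Erq)=\sum_{s\le r(i+1)}b_s\binom qs$, with coefficients $b_s$ independent
of $q$. The degree bound follows from the Taylor bound
$\beta_i(\Erq)\le\binom{|\Nrq|}{i+1}$, because $|\Nrq|=M+O(q^{r-1})$.

The last statement is Theorem~\ref{t:bound}.
\end{proof}

Since the proof uses Ramsey's theorem, the threshold it gives for $q$ is very
large. For $r=3$ the true threshold in (1) is $q=5$, by
\cite[Theorem 8.2]{third}. We end with the two problems that our results leave
open.

\begin{question}\mbox{}
\begin{enumerate}
\item For which $r\ge5$ are ${\E_6}^r$ and ${\E_7}^r$ Scarf?
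\item Is $\pd(\Erq)=\binom qr-1$ for all $q\ge2r-1$?
\end{enumerate}
\end{question}

\end{document}
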